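\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\qed}{\hfill\rule{1mm}{3mm}}
\newenvironment{proof}{\noindent{\bf Proof}~}{\qed\medskip}
\numberwithin{equation}{section}

\def\Zset{\mathbb{Z}}
\def\Bscr{\mathcal{B}}
\def\prv{\check v}
\def\Kup{K^{\uparrow}}
\def\Klow{K^{\downarrow}}
\def\vup{v^{\uparrow}}
\def\wt{\mathrm{wt}}

\begin{document}

\begin{center}
{\large\bf A short proof of the assembling theorem for crystals of type A}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract.} {\small
A regular $A_n$-crystal is covered by its maximal subcrystals with colors
$1,\ldots,n-1$, and also by those with colors $2,\ldots,n$. Danilov, Karzanov
and Koshevoy found explicit relations telling how the members of these two
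families intersect. We give a short proof of their theorem, independent of the
crossing model. One relation is read off from weights. The other is invariant
under certain edge-preserving maps between crystals, and these reduce it to a
crystal in which only one answer is possible.}
\end{quote}

\section{Introduction}

\emph{Crystals}, due to Kashiwara~\cite{kas-91,kas-95}, are directed graphs
with colored edges that encode representations of quantized enveloping
algebras. This paper deals with the connected regular crystals of type $A_n$,
or \emph{$A_n$-crystals}. They have colors $1,\ldots,n$, and there is one such
crystal $K(c)$ for each \emph{parameter} $c\in\Zset_+^n$.

Danilov, Karzanov and Koshevoy~\cite{cross} built a combinatorial model of
$K(c)$, the \emph{crossing model}, and discovered with its help a set of
\emph{principal} vertices $\prv[a]$, indexed by the box
$\Bscr(c):=\{a\in\Zset^n\colon 0\le a\le c\}$. This set meets exactly once each
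\emph{upper} subcrystal (with colors $1,\ldots,n-1$) and each \emph{lower}
subcrystal (with colors $2,\ldots,n$). Consequently, a \emph{middle} subcrystal
(with colors $2,\ldots,n-1$) has two addresses. The first is a pair
$(a,\Delta)$, where $a$ names the upper subcrystal containing it and $\Delta$
gives its position there. The second is an analogous pair $(b,\nabla)$ for the
lower subcrystal. The main structural theorem of~\cite{ABC} (see
also~\cite{assem}) converts one address into the other, which allows one to
assemble $K(c)$ recursively. It is also applied in~\cite{ABC} to reprove
results of Naito and Sagaki~\cite{NS} on types B and C; we do not treat that
application.

The proof in~\cite{ABC} writes down a function in the crossing model for each
$(a,\Delta)$, verifies its feasibility, and follows it, operator by operator,
through an induction with several cases. There is also a route through
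tableaux. In terms of highest weights the theorem becomes the piecewise-linear
Bender--Knuth formula of Berenstein and Kirillov~\cite{BK} (see Remark~2). That
form can be deduced from the commutation of crystal operators with jeu de
taquin~\cite[Th.~3.3.1]{vL} and the description of jeu de taquin by
Bender--Knuth moves~\cite{BSS,CGP}; one must then still locate the principal
vertices.

Our proof needs neither a model of $K(c)$ nor any algorithm on tableaux. A
comparison of weights gives $\nabla$. For a fixed $\Delta$, the possible $a$
form a box, and so do the possible $b$. In the smallest crystal where $\Delta$
occurs, both boxes are single points, so $b$ is forced. Tensoring with a sink
on the left and a source on the right carries this case to every other one,
adding the same vector to $a$ and to $b$.

The tools are not new. Tensoring with a source is a standard device of
Kashiwara's theory~\cite{kas-91,kas-95}, and maps that shift the principal
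vertices are provided, via the crossing model, by~\cite[Prop.~6.1]{cross}. The
boxes are familiar from the branching
$\mathfrak{gl}_{n+1}\to\mathfrak{gl}_{n-1}$; see~\cite{Yac,Kim}. Our
contribution is the reduction to one-point boxes, along with the description of
a principal vertex as a sink tensored with a source. The latter also yields
quick proofs of the facts from~\cite{cross} that are needed to state the
theorem. Thus we assume only textbook material, chiefly the tensor product rule
and the classical branching rule.

Section~\ref{sec:prelim} lists this material and derives the properties of
principal vertices. The theorem is stated in Section~\ref{sec:ass} and proved
in Section~\ref{sec:proof}. Section~\ref{sec:ill} shows the reduction at work
for $n=2$ and $n=3$.

\section{Preliminaries}\label{sec:prelim}

We write $F_i(u)=v$ and $u=F_i^{-1}(v)$ if $(u,v)$ is an edge of color $i$ (an
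\emph{$i$-edge}). The lengths of the maximal paths of color $i$ starting and
ending at $v$ are denoted by $\varphi_i(v)$ and $\varepsilon_i(v)$,
respectively. A \emph{route} is a path that may traverse edges in either
direction. A \emph{subcrystal} is a connected component of the graph obtained
by keeping all vertices and the edges of the specified colors. The $k$-th unit
vector is denoted by $1_k$.

\subsection{Crystals of type A}

The following facts are standard; see~\cite{kas-95} or~\cite[Chs.~4,\,7]{HK}
for crystals, and~\cite[Th.~8.1.1]{GW} for the branching rule.

\begin{itemize}
\item[(K1)] Let $\lambda\in\Zset^{n+1}$ be weakly decreasing, and put
$c_i:=\lambda_i-\lambda_{i+1}$. The crystal of the irreducible
$U_q(\mathfrak{gl}_{n+1})$-module with \emph{highest weight} $\lambda$ is the
graph $K(c)$ equipped with a weight function $\wt$ such that
$\wt(F_iv)=\wt(v)-1_i+1_{i+1}$. It has a unique vertex $s_c$ without entering
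edges (the \emph{source}) and a unique vertex $t_c$ without leaving edges (the
\emph{sink}). Their weights are $\lambda$ and
$(\lambda_{n+1},\ldots,\lambda_1)$, respectively.

\item[(K2)] (Branching rule.) The upper subcrystals of $K(c)$, with weights
restricted to the coordinates $1,\ldots,n$, are $A_{n-1}$-crystals. Their
highest weights are the integer tuples $(\mu_1,\ldots,\mu_n)$ with
$\lambda_i\ge\mu_i\ge\lambda_{i+1}$, each occurring once. The same holds for
the lower subcrystals, the coordinates $2,\ldots,n+1$, and the tuples
$(\mu'_2,\ldots,\mu'_{n+1})$ with $\lambda_{i}\ge\mu'_{i+1}\ge\lambda_{i+1}$.

\item[(K3)] The vertices of $K(1_k)$ are the $k$-element subsets of
$\{1,\ldots,n+1\}$, and $F_i$ replaces $i$ by $i+1$ in a subset that contains
$i$ but not $i+1$.
\end{itemize}

An $A_0$-crystal is a single vertex. For a given $c$, the weight $\lambda$ is
determined up to adding a constant to all entries, and any choice will do.

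\subsection{Tensor products}

The graph $K(c)\otimes K(d)$ has the vertices $u\otimes v$, where $u\in K(c)$
and $v\in K(d)$, with the weights $\wt(u)+\wt(v)$. Its edges are given by
\begin{equation}\label{eq:tensor}
F_i(u\otimes v)=
\begin{cases}
F_i(u)\otimes v & \text{if } \varphi_i(u)>\varepsilon_i(v),\\
u\otimes F_i(v) & \text{otherwise},
\end{cases}
\end{equation}
whenever the right-hand side is defined. By Kashiwara's
theorem~\cite{kas-91,kas-95}, each component of this graph is an $A_n$-crystal,
and the product is associative.

Since $\varepsilon_i(s_d)=0$ and $\varphi_i(t_c)=0$, rule~\eqref{eq:tensor}
shows that
\begin{equation}\label{eq:edges}
\text{the maps $u\mapsto u\otimes s_d$ and $v\mapsto t_c\otimes v$ send
$i$-edges to $i$-edges.}
\end{equation}
The images of these maps are connected and share the vertex $t_c\otimes s_d$.
So they lie in one component, the \emph{Cartan component}. It contains
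$s_c\otimes s_d$, which has no entering edges, and $t_c\otimes t_d$, which has
no leaving edges. Hence its highest weight is the sum of those of the factors.
We identify it with $K(c+d)$, and then
\begin{equation}\label{eq:st}
s_c\otimes s_d=s_{c+d},\qquad t_c\otimes t_d=t_{c+d}.
\end{equation}
An isomorphism of $A_n$-crystals is unique, as it must match the sources.
Therefore, for three or more factors these identifications do not depend on the
bracketing.

\subsection{Principal vertices and $(n-1)$-colored subcrystals}

For $a\in\Bscr(c)$, define the \emph{principal vertex} of $K(c)$ with
\emph{coordinate} $a$ to be
\begin{equation}\label{eq:princ}
\prv[a]:=t_a\otimes s_{c-a}.
\end{equation}
In particular, $\prv[0]=s_c$ and $\prv[c]=t_c$. We shall see in a moment that
this agrees with the definition in~\cite{cross,ABC}.

\begin{lemma}\label{lm:shift}
Let $c',d\in\Zset_+^n$ and $c'+d\le c$. There is a map $\theta\colon K(c')\to
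K(c)$ that sends $i$-edges to $i$-edges for all $i$, and sends $\prv[x]$ to
$\prv[x+d]$ for all $x\in\Bscr(c')$.
\end{lemma}

\begin{proof}
Put $\theta(v):=t_d\otimes v\otimes s_{c-c'-d}$. The first property follows
from~\eqref{eq:edges}. By~\eqref{eq:st}, the image of $t_x\otimes s_{c'-x}$ is
$t_{x+d}\otimes s_{c-x-d}$.
\end{proof}

Following~\cite{cross}, for $k=1,\ldots,n$ consider the operator string
$$
S_{n,k}:=w_{n-k+1}\cdots w_2w_1,\qquad\text{where}\quad
w_j:=F_jF_{j+1}\cdots F_{j+k-1}.
$$

\begin{prop}\label{pr:string}
If $a,\,a+1_k\in\Bscr(c)$, then $\prv[a+1_k]=S_{n,k}(\prv[a])$.
\end{prop}

\begin{proof}
In $K(1_k)$, the string $w_j$ turns $\{j,\ldots,j+k-1\}$ into
$\{j+1,\ldots,j+k\}$. So $S_{n,k}$ takes the source $\prv[0]$ to the sink
$\prv[1_k]$. Now apply Lemma~\ref{lm:shift} with $c'=1_k$ and $d=a$.
\end{proof}

Thus $\prv[a]=S_{n,n}^{a_n}\cdots S_{n,1}^{a_1}(s_c)$. This is the expression
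for the principal vertices given in~\cite[Prop.~2.2]{ABC}, so the two
definitions coincide.

Let $\Kup[a]$ and $\Klow[a]$ be the upper and lower subcrystals containing
$\prv[a]$. Being $A_{n-1}$-crystals, they have principal vertices of their own,
whose coordinates we index by the colors $1,\ldots,n-1$ and $2,\ldots,n$,
respectively. The next statement recovers~\cite[Props.~7.1--7.3]{cross} and
keeps track of weights.

\begin{prop}\label{pr:sub}
Let $K(c)$ have highest weight $\lambda$, and let $a,b\in\Bscr(c)$.
\begin{itemize}
\item[\rm(i)] $\Kup[a]$ has highest weight $\mu_i=\lambda_i-a_i$
$(1\le i\le n)$, and hence parameter $c_i-a_i+a_{i+1}$ $(1\le i<n)$. The vertex
$\prv[a]$ is principal in $\Kup[a]$, with $i$-th coordinate $a_{i+1}$.
\item[\rm(ii)] $\Klow[b]$ has highest weight $\mu'_i=\lambda_i+b_{i-1}$
$(2\le i\le n+1)$, and hence parameter $c_i-b_i+b_{i-1}$ $(2\le i\le n)$. The
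vertex $\prv[b]$ is principal in $\Klow[b]$, with $i$-th coordinate $b_{i-1}$.
\item[\rm(iii)] Every upper and every lower subcrystal contains $\prv[x]$ for
exactly one $x\in\Bscr(c)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Choose highest weights $\alpha$ for $K(a)$ and $\beta$ for $K(c-a)$ with
$\alpha+\beta=\lambda$. Let $L$ and $L'$ be the upper subcrystals of these
crystals that contain $t_a$ and $s_{c-a}$, respectively. Then $t_a$ is the sink
of $L$ and has the restricted weight $(\alpha_{n+1},\ldots,\alpha_2)$. So $L$
has highest weight $(\alpha_2,\ldots,\alpha_{n+1})$ and parameter
$(a_2,\ldots,a_n)$. Also $s_{c-a}$ is the source of $L'$, which therefore has
highest weight $(\beta_1,\ldots,\beta_n)$.

Rule~\eqref{eq:tensor} for a color $i$ involves only $i$-edges. Hence $\Kup[a]$
is the component of $L\otimes L'$ containing $t_a\otimes s_{c-a}$. This vertex
is the sink of $L$ tensored with the source of $L'$. So the component is the
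Cartan one, with highest weight $\alpha_{i+1}+\beta_i=\lambda_i-a_i$, and
by~\eqref{eq:princ} the vertex is principal in it, with coordinate
$(a_2,\ldots,a_n)$.

(ii) Repeat the argument with $b$ in place of $a$ and with lower subcrystals.
Now $t_b$ has the restricted weight $(\alpha_n,\ldots,\alpha_1)$. So $L$ has
highest weight $(\alpha_1,\ldots,\alpha_n)$ and parameter
$(b_1,\ldots,b_{n-1})$, while $L'$ has highest weight
$(\beta_2,\ldots,\beta_{n+1})$. Their sum has the entries
$\alpha_{i-1}+\beta_i=\lambda_i+b_{i-1}$, $i=2,\ldots,n+1$.

(iii) As $a$ and $b$ run over $\Bscr(c)$, the weights in (i) and (ii) run once
over the two lists in~(K2).
\end{proof}

\section{Assembling an $A_n$-crystal}\label{sec:ass}

From now on, $n\ge2$. A middle subcrystal $M$ of $K(c)$ lies in a unique upper
subcrystal $\Kup[a]$ and is a lower subcrystal of it. By
Proposition~\ref{pr:sub}(iii), $M$ contains exactly one principal vertex of
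$\Kup[a]$; let $p$ be its coordinate. The \emph{deviation} $\Delta$ of this
vertex is the difference between $p$ and the coordinate of $\prv[a]$ in
$\Kup[a]$, and the vertex is denoted by $\vup[a|\Delta]$. Likewise, $M$ is an
upper subcrystal of a unique $\Klow[b]$ and contains exactly one principal
vertex of $\Klow[b]$, with some coordinate $q$ and deviation $\nabla$.
Explicitly,
\begin{equation}\label{eq:dev}
\Delta_i=p_i-a_{i+1}\quad(1\le i<n),\qquad
\nabla_i=q_i-b_{i-1}\quad(2\le i\le n).
\end{equation}
Each of the pairs $(a,\Delta)$ and $(b,\nabla)$ determines $M$, so we obtain a
bijection $\zeta\colon(a,\Delta)\mapsto(b,\nabla)$.

Put $\Delta_0=\Delta_n=\nabla_1=\nabla_{n+1}:=0$, and write
$x^+:=\max\{0,x\}$ and $x^-:=\min\{0,x\}$.

\begin{theorem}[{\cite[Th.~3.1]{ABC}}]\label{tm:main}
For every $c\in\Zset_+^n$ and every middle subcrystal of $K(c)$, the pairs
$(a,\Delta)$ and $(b,\nabla)=\zeta(a,\Delta)$ are related by
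\begin{align}
b_i&=a_i+\Delta_i^++\Delta_{i-1}^-, & i&=1,\ldots,n,\label{eq:b}\\
\nabla_i&=-\Delta_{i-1}, & i&=2,\ldots,n.\label{eq:nabla}
\end{align}
\end{theorem}

\noindent{\bf Remark 1.} Each edge of $K(c)$ belongs to an upper or a lower
subcrystal, and Proposition~\ref{pr:sub} gives the parameters of all of these.
The theorem says which middle subcrystals are to be glued together. This is the
recursive construction of $K(c)$ in~\cite[Sec.~3]{ABC}.

\medskip
\noindent{\bf Remark 2.} Let $\mu$, $\mu'$ and $\nu=(\nu_2,\ldots,\nu_n)$ be
the highest weights of $\Kup[a]$, $\Klow[b]$ and $M$, and put
$\nu_1:=\lambda_1$, $\nu_{n+1}:=\lambda_{n+1}$. By Proposition~\ref{pr:sub}
and~\eqref{eq:nu} below, relation~\eqref{eq:b} is equivalent to
$$
\mu_i+\mu'_{i+1}=\min\{\lambda_i,\nu_i\}+\max\{\lambda_{i+1},\nu_{i+1}\},
\qquad i=1,\ldots,n.
$$
This is the Bender--Knuth formula mentioned in the Introduction. It is not used
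in the proof.

\section{Proof of Theorem~\ref{tm:main}}\label{sec:proof}

{\bf Proof of~\eqref{eq:nabla}.} We compute the highest weight $\nu$ of $M$ in
two ways. Apply Proposition~\ref{pr:sub}(ii) to the crystal $\Kup[a]$ and its
lower subcrystal $M$, and apply Proposition~\ref{pr:sub}(i) to the crystal
$\Klow[b]$ and its upper subcrystal $M$. In view of~\eqref{eq:dev}, for
$i=2,\ldots,n$ we get
\begin{equation}\label{eq:nu}
\begin{aligned}
\nu_i&=(\lambda_i-a_i)+p_{i-1}=\lambda_i+\Delta_{i-1},\\
\nu_i&=(\lambda_i+b_{i-1})-q_i=\lambda_i-\nabla_i.
\end{aligned}
\end{equation}
Hence $\nabla_i=-\Delta_{i-1}$.\qed

\medskip
\noindent{\bf Proof of~\eqref{eq:b}.} We proceed in three steps.

\smallskip
\emph{1. The two boxes.} By Proposition~\ref{pr:sub}, an integer pair
$(a,\Delta)$ corresponds to a middle subcrystal of $K(c)$ if and only if
$0\le a\le c$ and $0\le p_i\le c_i-a_i+a_{i+1}$ for $i<n$. The latter condition
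reads $-a_{i+1}\le\Delta_i\le c_i-a_i$. Collecting the bounds on each $a_i$, we
obtain the equivalent system
\begin{equation}\label{eq:boxa}
-\Delta_{i-1}^-\le a_i\le c_i-\Delta_i^+,\qquad i=1,\ldots,n.
\end{equation}
In the same way, $(b,\nabla)$ satisfies $0\le b\le c$ and
$-b_{i-1}\le\nabla_i\le c_i-b_i$ for $i\ge2$. By~\eqref{eq:nabla}, this gives
\begin{equation}\label{eq:boxb}
\Delta_i^+\le b_i\le c_i+\Delta_{i-1}^-,\qquad i=1,\ldots,n.
\end{equation}

\emph{2. The smallest crystal.} Fix a pair $(a,\Delta)$ for $K(c)$, and define
$c',a'\in\Zset_+^n$ by
$$
c'_i:=\Delta_i^+-\Delta_{i-1}^-,\qquad a'_i:=-\Delta_{i-1}^-.
$$
Then~\eqref{eq:boxa} holds for $c'$ and $a'$, so $(a',\Delta)$ corresponds to a
middle subcrystal of $K(c')$. Let $\Klow[b']$ be the lower subcrystal of
$K(c')$ containing it. For the parameter $c'$ the two bounds
in~\eqref{eq:boxb} coincide, and therefore
$$
b'_i=\Delta_i^+,\qquad i=1,\ldots,n.
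$$

\emph{3. The shift.} Put $d:=a-a'$. By~\eqref{eq:boxa}, we have $d\ge0$ and
$c'_i+d_i=a_i+\Delta_i^+\le c_i$. So Lemma~\ref{lm:shift} provides a map
$\theta\colon K(c')\to K(c)$ that preserves colored edges and sends $\prv[a']$
to $\prv[a]$ and $\prv[b']$ to $\prv[b'+d]$.

Consider the vertices $z':=\vup[a'|\Delta]$ of $K(c')$ and $z:=\vup[a|\Delta]$
of $K(c)$. Apply Proposition~\ref{pr:string} inside the two upper subcrystals,
changing one coordinate at a time. It shows that $z'$ and $z$ are obtained from
$\prv[a']$ and $\prv[a]$, respectively, by the same string
$$
S_{n-1,n-1}^{\Delta_{n-1}}\cdots S_{n-1,1}^{\Delta_1},
$$
where negative powers mean traversing edges backward. Hence $\theta(z')=z$.

In $K(c')$, the vertex $z'$ is joined to $\prv[b']$ by a route with colors in
$\{2,\ldots,n\}$. Its image under $\theta$ joins $z$ to $\prv[b'+d]$ and has
the same colors. Thus $z$ lies in $\Klow[b'+d]$, which means that
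$$
b_i=b'_i+d_i=\Delta_i^++a_i+\Delta_{i-1}^-,\qquad i=1,\ldots,n.
$$
This proves~\eqref{eq:b} and the theorem.\qed

\section{Illustrations}\label{sec:ill}

\subsection{$A_2$-crystals}

Here the middle subcrystals are vertices, and $\Delta$ is a single integer
$\delta$. If $\delta\ge0$, then $c'=(\delta,0)$, $a'=(0,0)$ and
$b'=(\delta,0)$, which gives $b=(a_1+\delta,a_2)$. If $\delta\le0$, then
$c'=a'=(0,-\delta)$ and $b'=(0,0)$, which gives $b=(a_1,a_2+\delta)$. The
smallest crystals $K(\delta,0)$ and $K(0,-\delta)$ are the right and left
``sails'' from which the $A_2$-crystals are built in~\cite{A2}.

\subsection{The $A_3$-crystal $K(1,1,1)$}

Take $\Delta=(1,-1)$. Then $c'=(1,0,1)$, $a'=(0,0,1)$ and $b'=(1,0,0)$. The
condition $c'+d\le(1,1,1)$ leaves two shifts, $d=(0,0,0)$ and $d=(0,1,0)$. So
$K(1,1,1)$ has two middle subcrystals with this deviation. One lies in
$\Kup[0,0,1]\cap\Klow[1,0,0]$, and the other in
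$\Kup[0,1,1]\cap\Klow[1,1,0]$. By~\eqref{eq:nu}, each is a path of length
$\nu_2-\nu_3=3$. They are the paths labeled $K$ and $Y$ in the figures
of~\cite[Sec.~5.2]{ABC}.

\end{document}
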